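\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{\bf Functional Partial Least-Squares:\\ A Short Proof of the Optimal and Adaptive Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the convergence rates that Babii, Carrasco, and Tsafack obtained for the functional partial least squares (PLS) estimator. It covers both a general number of components and the number chosen by early stopping. The residual, the estimation error, and the cost of estimating the covariance operator are all controlled through the exponential of the sample covariance operator. The proof does not split the error into low and high frequencies, needs no perturbation theory for powers of operators, and uses a single sign argument from the theory of orthogonal polynomials. It gives a finite-sample bound with explicit constants, and it proves the adaptive rate for every threshold multiplier greater than one.
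\end{abstract}

\section{Introduction}
In functional linear regression, a scalar $Y$ is related to a random element $X$ of a Hilbert space by
\begin{equation}\label{eq:model}
Y=\langle\beta,X\rangle+\varepsilon,\qquad \E[\varepsilon X]=0.
\end{equation}
Recovering $\beta$ means inverting a compact covariance operator, so the problem has to be regularized. Partial least squares (PLS) does so by searching over a small subspace built from the predictor and the response together; see \cite{preda2005} and \cite{delaigle2012}. The estimator is therefore nonlinear in the response, which is the main obstacle to its analysis.

\cite{babii2024}, henceforth BCT, study a version of PLS that coincides with a conjugate gradient method. Their main result, Theorem~1, bounds the estimation and prediction errors under a source condition. Their Theorem~3 shows that an early stopping rule attains the resulting rate without knowledge of the smoothness of $\beta$. The proofs follow the approach of \cite{nemirovskii1986} as developed in \cite{hanke1995} and \cite{engl1996}. This approach is also used by \cite{blanchard2016} in kernel regression and, recently, by \cite{kindermann2026} for rational Krylov methods. In BCT it involves cutting the spectrum at a random level, two families of orthogonal polynomials, and the operator H\"older and Lipschitz inequalities in \cite{aleksandrov2016}.

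This paper proves both theorems from three elementary lemmas. Let $\hat K$ be the sample covariance operator and $t$ the sum of the inverse roots of the PLS residual polynomial. First, one inequality bounds the last \emph{two} residuals in terms of $e^{-u\hat K}$ with $u$ proportional to $t$. The last residual gives the rate, and the previous one handles early stopping. Second, the bound $|1-x|\le e^x$ for $x\geq0$ controls the polynomial on the whole half-line. Multiplying the error by $e^{-2t\hat K}$ absorbs this growth, so the error need not be cut into frequency bands. Third, one integration compares $e^{-u\hat K}$ with its population version, for all degrees of smoothness at once.

The first lemma owes its ideas to earlier work. Testing the residual polynomial against itself with the smallest root removed is due to \cite{nemirovskii1986}. The closest analysis to ours is that of \cite{hucker2024}, who study conjugate gradients for a known operator. They interpolate between consecutive iterates, extend Nemirovskii's inequality to the interpolants, and bound these by an exponential up to the first root; see also \cite{hucker2025} for the resulting comparison with gradient flow. The other tools, namely the variation of constants formula and the interpolation inequality for $\|K^sh\|$, are classical. Our contribution is a direct derivation of the residual bound and the short route from it to the two theorems. No result from these papers is used in the proofs.

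Section~\ref{sec:estimator} defines the estimator, Section~\ref{sec:adaptive} states the two theorems, and Section~\ref{sec:conc} concludes. The Supplementary Material, included below, contains the complete proofs and a comparison with earlier arguments. The minimax lower bound, the bounds on the number of components, and the test in BCT are separate results that we do not revisit.

\section{Functional Regression and PLS Estimator}\label{sec:estimator}
\subsection{Functional Linear Regression}
Let $X$ and $\beta$ in equation~(\ref{eq:model}) take values in a real separable Hilbert space $\mathbb{H}$, and put $K=\E[X\otimes X]$. Then $\E[YX]=K\beta$. From a sample $(Y_i,X_i)_{i=1}^n$ we form
\begin{equation*}
\hat r=\frac1n\sum_{i=1}^nY_iX_i\qquad\text{and}\qquad \hat K=\frac1n\sum_{i=1}^nX_i\otimes X_i.
\end{equation*}
Sampling affects our bounds through two numbers,
\begin{equation*}
\zeta=\|\hat r-\hat K\beta\|\qquad\text{and}\qquad\eta=\|\hat K-K\|_{\rm op}.
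\end{equation*}

\subsection{PLS Estimator}
The estimator $\hat\beta_m$ of BCT minimizes $\|\hat r-\hat Kb\|$ over $b\in\mathrm{span}\{\hat r,\hat K\hat r,\dots,\hat K^{m-1}\hat r\}$, with $\hat\beta_0=0$. Thus $\hat\beta_m=\hat P_m(\hat K)\hat r$, where the residual polynomial $\hat Q_m(\lambda)=1-\lambda\hat P_m(\lambda)$ minimizes
\begin{equation}\label{eq:pls}
\|q(\hat K)\hat r\|^2=\int q^2\dd\nu\qquad\text{subject to}\qquad \deg q\le m,\quad q(0)=1.
\end{equation}
Here $\nu$ is the measure that puts on each eigenvalue of $\hat K$ the squared norm of the projection of $\hat r$ on the corresponding eigenspace. We write
\begin{equation*}
\rho_m=\|\hat r-\hat K\hat\beta_m\|\qquad\text{and}\qquad t_m=|\hat Q_m'(0)|.
\end{equation*}

The vector $\hat r$ lies in $\mathrm{span}\{X_1,\dots,X_n\}$, which is the range of $\hat K$. Hence $\nu$ has $m_*\le n$ atoms, all positive, and $\rho_{m_*}=0$. For $m\le m_*$ the polynomial $\hat Q_m$ is unique, because two minimizers agree at zero and at every atom. For $m>m_*$ the estimator no longer changes and we set $\hat Q_m=\hat Q_{m_*}$, so it suffices to consider $m\le m_*$.

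\section{Adaptive Estimation}\label{sec:adaptive}
\subsection{Optimal Convergence Rates}
We work under the assumptions of BCT. Let $(\lambda_j,v_j)_{j\ge1}$ be the eigenvalues and orthonormal eigenvectors of $K$.

\begin{assumption}\label{as:data}
The observations are independent and distributed as $(Y,X)$, where $\E X=0$, $\E\|X\|^4<\infty$, and $\E[\varepsilon^2|X]\le\sigma^2<\infty$.
\end{assumption}

\begin{assumption}\label{as:id}
$K$ is injective.
\end{assumption}

\begin{assumption}\label{as:source}
There are $\mu,R,C>0$ with $\sum_j\lambda_j^{-2\mu}\langle\beta,v_j\rangle^2\le R^2$ and $\sum_j\lambda_j\le C$.
\end{assumption}

The last two assumptions are used only through their consequences $\|K\|_{\rm op}\le C$ and $\beta=K^\mu w$ with $\|w\|\le R$. The first theorem covers the estimation error ($s=0$) and the prediction error ($s=1/2$).

\begin{theorem}\label{thm:rate}
Let Assumptions~\ref{as:data}--\ref{as:source} hold. For every sample, every $1\le m\le m_*$, and every $s\in[0,1]$,
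\begin{equation}\label{eq:main}
\|K^s(\hat\beta_m-\beta)\|\le5(1+t_m\eta)^s\left\{t_m^{1-s}(\zeta+RC^\mu\eta)+R(4\mu)^\mu\,t_m^{-(\mu+s)}\right\}.
\end{equation}
Consequently, for any choice of $m\geq1$, possibly data-dependent, with $|\hat Q_m'(0)|=O_P(n^{1/2})$,
\begin{equation}\label{eq:rate}
\|K^s(\hat\beta_m-\beta)\|^2=O_P\left(|\hat Q_m'(0)|^{2(1-s)}n^{-1}+|\hat Q_m'(0)|^{-2(\mu+s)}\right).
\end{equation}
\end{theorem}

When $\hat r=0$, we have $t_m=0$ and the rate in equation~(\ref{eq:rate}) is read as infinite. If $t_m$ is of order $n^{\frac{1}{2(\mu+1)}}$, the rate is $n^{-\frac{\mu+s}{\mu+1}}$. For $s\le1/2$, this matches the lower bound in Theorem~2 of BCT up to a logarithmic factor.

\begin{remark}
Theorem~1 of BCT is equation~(\ref{eq:rate}) with the additional nonnegative term $|\hat Q_m'(0)|^{-2s}n^{-(\mu\wedge1)}$ on the right, so it follows from Theorem~\ref{thm:rate}. For $s=0$, equation~(\ref{eq:main}) shows that the growth condition on $|\hat Q_m'(0)|$ can be dropped.
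\end{remark}

\subsection{Adaptive PLS Estimator}
The stopping rule of BCT compares the residual with a bound on the noise and does not involve $\mu$.

\begin{assumption}\label{as:stop}
For some $\tau>1$ and $\delta\in(0,1)$, the number of components is
\begin{equation*}
\hat m=\min\left\{m\ge0:\ \rho_m\le\tau\sigma\sqrt{\frac{2\E\|X\|^2}{\delta n}}\right\}.
\end{equation*}
\end{assumption}

Since $\rho_{m_*}=0$, we have $\hat m\le m_*$. The next statement is Theorem~3 of BCT.

\begin{theorem}\label{thm:adapt}
Let Assumptions~\ref{as:data}--\ref{as:stop} hold and let $\delta\ge1/n$. With probability at least $1-\delta$,
\begin{equation*}
\|K^s(\hat\beta_{\hat m}-\beta)\|^2\le c\,(\delta n)^{-\frac{\mu+s}{\mu+1}}\qquad\text{for all }s\in[0,1],
\end{equation*}
where $c$ depends only on $\mu,R,C,\tau,\sigma,\E\|X\|^2$, and $\E\|X\|^4$.
\end{theorem}

\begin{remark}
BCT state this result for all $\tau>1$, but the proof of their Lemma~S.6 asks $\tau$ to exceed unspecified constants. Our proof applies to every $\tau>1$.
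\end{remark}

\section{Conclusions}\label{sec:conc}
The PLS estimator is the end point of a gradient descent with positive, data-dependent step sizes that add up to $|\hat Q_m'(0)|$. The error of any such descent is bounded in terms of its total step length and its residual. Least-squares optimality is needed only to show that the steps are positive and that a large total length forces the last two residuals to be small. Together with a comparison of two operator exponentials, these facts give both the optimal and the adaptive rate.

\newpage
\begin{center}
{\Large\bf SUPPLEMENTARY MATERIAL}
\end{center}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand{\thelemma}{S.\arabic{lemma}}

\section{Notation and Preliminary Results}

\paragraph{Notation:} Functions of $K$ and $\hat K$ are defined by the spectral theorem on all of $\mathbb{H}$, including the null space. In particular, $|f|\le g$ on $[0,\infty)$ implies $\|f(\hat K)x\|\le\|g(\hat K)x\|$. We put
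\begin{equation*}
B(u)=\|e^{-u\hat K}\beta\|,\qquad u\ge0,
\end{equation*}
which is nonincreasing in $u$. We will use that $\sup_{\lambda\ge0}\lambda^pe^{-u\lambda}=(p/(eu))^p$ for $p,u>0$.

\medskip
The first lemma bounds two consecutive residuals at once.

\begin{lemma}\label{lem:residual}
Let $1\le m\le m_*$.
\begin{itemize}
\item[(i)] $\hat Q_m(\lambda)=\prod_{j=1}^m(1-\gamma_j\lambda)$ with all $\gamma_j>0$. In particular, $t_m=\sum_j\gamma_j>0$.
\item[(ii)] For $\kappa\in(0,1]$ and $v=\kappa t_m/4$,
\begin{equation*}
\sqrt{(1-\kappa)\rho_{m-1}^2+\kappa\rho_m^2}\ \le\ \|e^{-2v\hat K}\hat r\|\ \le\ \zeta+\frac{B(v)}{2v}.
\end{equation*}
\end{itemize}
\end{lemma}

\begin{proof}[\rm\textbf{Proof of Lemma~\ref{lem:residual}}]
By the first-order conditions for problem~(\ref{eq:pls}), $\hat Q_k$ is orthogonal in $L_2(\nu)$ to $q-q(0)\hat Q_k$ whenever $\deg q\le k$. That is, $\int\hat Q_kq\dd\nu=q(0)\rho_k^2$. Hence $F=(1-\kappa)\hat Q_{m-1}+\kappa\hat Q_m$ satisfies
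\begin{equation}\label{eq:test}
\int Fq\dd\nu=q(0)\left\{(1-\kappa)\rho_{m-1}^2+\kappa\rho_m^2\right\}\qquad\text{whenever }\deg q\le d,
\end{equation}
where $d=m$ if $\kappa=1$ and $d=m-1$ otherwise.

Let $p$ be the product of $1-\lambda/\theta$ over the positive roots $\theta$ of $F$, counted with multiplicity. Then $F/p>0$ on $[0,\infty)$. If $\deg p<d$, the choice $q=\lambda p$ gives $\int\lambda p^2(F/p)\dd\nu=0$. So $p$ vanishes at all $m_*$ atoms, which is impossible because $\deg p<m_*$. Thus $F$ has at least $d$ positive roots, and the case $\kappa=1$ proves (i). For $\kappa<1$, the coefficient of $\lambda^m$ in $F$ is $\kappa$ times that in $\hat Q_m$. The product of the $m$ roots of $F$ is therefore positive, and so the one remaining root is positive too. In both cases,
\begin{equation*}
F(\lambda)=\prod_{j=1}^m(1-\alpha_j\lambda),\qquad\alpha_1\ge\dots\ge\alpha_m>0,\qquad\sum_j\alpha_j=(1-\kappa)t_{m-1}+\kappa t_m\ge4v.
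\end{equation*}

Now take $q=\prod_{j\ge2}(1-\alpha_j\lambda)$, so that $Fq=(1-\alpha_1\lambda)q^2$. For $\lambda\ge1/\alpha_1$ this is nonpositive. For $0\le\lambda<1/\alpha_1$, each factor $1-\alpha_j\lambda$ lies in $[0,e^{-\alpha_j\lambda}]$. Hence $Fq\le e^{-4v\lambda}$ on $[0,\infty)$, and equation~(\ref{eq:test}) gives the first inequality in (ii). The second follows by writing $\hat r=(\hat r-\hat K\beta)+\hat K\beta$ and using $\lambda e^{-v\lambda}\le1/(2v)$.
\end{proof}

The second lemma turns a bound on the residual into a bound on the error.

\begin{lemma}\label{lem:error}
Let $0\le m\le m_*$ and $h=\hat\beta_m-\beta$. For every $u\ge t_m$,
\begin{equation*}
\|h\|\le B(u)+3u\zeta+2u\rho_m\qquad\text{and}\qquad\|Kh\|\le\zeta+\rho_m+\eta\|h\|.
\end{equation*}
\end{lemma}

\begin{proof}[\rm\textbf{Proof of Lemma~\ref{lem:error}}]
Put $\xi=\hat r-\hat K\beta$. Since $\hat Kh=\xi-(\hat r-\hat K\hat\beta_m)$, we have $\|\hat Kh\|\le\zeta+\rho_m$, which gives the second claim.

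Telescoping the product in Lemma~\ref{lem:residual}(i) gives $\hat P_m(\lambda)=\sum_j\gamma_j\prod_{i<j}(1-\gamma_i\lambda)$. As $|1-x|\le e^x$ for $x\ge0$,
\begin{equation*}
|\hat Q_m(\lambda)|\le e^{u\lambda}\qquad\text{and}\qquad|\hat P_m(\lambda)|\le ue^{u\lambda}\qquad\text{for all }\lambda\ge0.
\end{equation*}
These bounds also hold for $m=0$. From $h=\hat P_m(\hat K)\xi-\hat Q_m(\hat K)\beta$ we get $\|e^{-2u\hat K}h\|\le u\zeta+B(u)$. Finally, $0\le1-e^{-2u\lambda}\le2u\lambda$, so
\begin{equation*}
\|h\|\le\|e^{-2u\hat K}h\|+2u\|\hat Kh\|\le u\zeta+B(u)+2u(\zeta+\rho_m).\qedhere
\end{equation*}
\end{proof}

The third lemma is the only place where the source condition enters.

\begin{lemma}\label{lem:bias}
Under Assumptions~\ref{as:id} and \ref{as:source}, for every $u>0$,
\begin{equation*}
B(u)\le R\mu^\mu u^{-\mu}+u\eta\,\omega(u),
\end{equation*}
where the function $\omega$ depends only on $(\mu,R,C)$, is bounded by $RC^\mu$, and tends to zero as $u\to\infty$.
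\end{lemma}

\begin{proof}[\rm\textbf{Proof of Lemma~\ref{lem:bias}}]
Since $\beta=K^\mu w$, we have $\|e^{-xK}\beta\|\le b(x):=R\min\{C,\mu/x\}^\mu$ for $x>0$. Integrating the derivative of $x\mapsto e^{-(u-x)\hat K}e^{-xK}\beta$ over $[0,u]$ gives
\begin{equation*}
e^{-u\hat K}\beta=e^{-uK}\beta+\int_0^ue^{-(u-x)\hat K}(K-\hat K)e^{-xK}\beta\dd x.
\end{equation*}
Thus $B(u)\le b(u)+\eta\int_0^ub(x)\dd x$. Take $\omega(u)=u^{-1}\int_0^ub(x)\dd x$, and note that $b$ is bounded by $RC^\mu$ and tends to zero.
\end{proof}

We record two standard facts. H\"older's inequality in the eigenbasis of $K$ gives
\begin{equation}\label{eq:holder}
\|K^sh\|\le\|h\|^{1-s}\|Kh\|^s,\qquad h\in\mathbb{H},\quad s\in[0,1].
\end{equation}
Next, $\hat r-\hat K\beta=n^{-1}\sum_i\varepsilon_iX_i$ and $\hat K-K$ are averages of centered i.i.d.\ elements of $\mathbb{H}$ and of the space of Hilbert--Schmidt operators, respectively. The cross terms in their squared norms have mean zero, so under Assumption~\ref{as:data},
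\begin{equation}\label{eq:moments}
\E\zeta^2\le\frac{\sigma^2\E\|X\|^2}{n}\qquad\text{and}\qquad\E\eta^2\le\E\|\hat K-K\|_{\rm HS}^2\le\frac{\E\|X\|^4}{n}.
\end{equation}

\section{Proofs of Main Results}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:rate}}]
Write $t=t_m$, $h=\hat\beta_m-\beta$, and $D=t\zeta+B(t/4)$. Lemma~\ref{lem:residual}(ii) with $\kappa=1$ gives $t\rho_m\le t\zeta+2B(t/4)$. Lemma~\ref{lem:error} with $u=t$ then gives
\begin{equation*}
\|h\|\le5D\qquad\text{and}\qquad\|Kh\|\le2D/t+5\eta D\le5D(1+t\eta)/t.
\end{equation*}
By equation~(\ref{eq:holder}), $\|K^sh\|\le5(1+t\eta)^st^{-s}D$. By Lemma~\ref{lem:bias}, $D\le t(\zeta+RC^\mu\eta)+R(4\mu)^\mu t^{-\mu}$. This proves equation~(\ref{eq:main}). Equation~(\ref{eq:rate}) follows because $\zeta$ and $\eta$ are $O_P(n^{-1/2})$ by equation~(\ref{eq:moments}), and hence $t\eta=O_P(1)$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:adapt}}]
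Put $z=(\delta n)^{-1/2}\le1$, $a=\sigma\sqrt{2\E\|X\|^2}$, and $a'=\sqrt{2\E\|X\|^4}$, so that the threshold is $\tau az$. By equation~(\ref{eq:moments}) and Markov's inequality, $\zeta\le az$ and $\eta\le a'z$ hold together with probability at least $1-\delta$. We work on this event, write $h=\hat\beta_{\hat m}-\beta$, and let $\lesssim$ hide constants that depend only on the quantities listed in the theorem. We may assume that $a>0$.\footnote{If $a=0$, then $\zeta=\rho_{\hat m}=0$, so $\hat Kh=0$. As $\hat\beta_{\hat m}$ is in the range of $\hat K$, the vector $-h$ is the projection of $\beta$ on the null space of $\hat K$. Then $\|h\|\le B(u)$ for every $u$, and the last paragraph of the proof applies with $L=1$.}

We first show that $t_{\hat m}\le u:=Lz^{-\frac1{\mu+1}}$ for a constant $L$. This is clear if $\hat m=0$. Otherwise $\rho_{\hat m-1}>\tau az$. Take $\kappa=1-1/\tau$ and $v=\kappa t_{\hat m}/4$. Lemmas~\ref{lem:residual}(ii) and \ref{lem:bias} give
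\begin{equation*}
\sqrt\tau\,az<\sqrt{1-\kappa}\,\rho_{\hat m-1}\le az+\tfrac12R\mu^\mu v^{-(\mu+1)}+\tfrac12a'z\,\omega(v).
\end{equation*}
Therefore at least one of the inequalities
\begin{equation*}
R\mu^\mu v^{-(\mu+1)}>(\sqrt\tau-1)az,\qquad a'\omega(v)>(\sqrt\tau-1)a
\end{equation*}
holds. The first gives $v\lesssim z^{-\frac1{\mu+1}}$. Since $\omega$ tends to zero, the second gives $v\lesssim1\le z^{-\frac1{\mu+1}}$. This proves the claim.

Now apply Lemmas~\ref{lem:error} and \ref{lem:bias} with this $u$. Since $\rho_{\hat m}\le\tau az$,
\begin{equation*}
\|h\|\lesssim u^{-\mu}+uz\lesssim z^{\frac\mu{\mu+1}}\le1\qquad\text{and}\qquad\|Kh\|\lesssim z+z\|h\|\lesssim z.
\end{equation*}
By equation~(\ref{eq:holder}), $\|K^sh\|^2\lesssim z^{\frac{2(\mu+s)}{\mu+1}}=(\delta n)^{-\frac{\mu+s}{\mu+1}}$ for all $s\in[0,1]$.
\end{proof}

\section{Comparison to Earlier Proofs}
The argument above differs from that of BCT in four places.
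\begin{itemize}
\item[(a)] BCT split the error with spectral projections at a random level, and they rely on a list of properties of $\hat Q_m$ below its smallest root (their Lemma~S.4). Lemma~\ref{lem:error} needs only that the roots are positive.
\item[(b)] BCT bound $\|\hat K^\mu-K^\mu\|_{\rm op}$ and $\|\hat K^s-K^s\|_{\rm op}$ by quoting two theorems from \cite{aleksandrov2016}. Here the source condition is transferred by Lemma~\ref{lem:bias}, and no fractional power of $\hat K$ appears.
\item[(c)] BCT carry the index $s$ through all their estimates. Here only $s=0$ and $s=1$ are treated, and equation~(\ref{eq:holder}) gives the rest.
\item[(d)] For early stopping, BCT bound the jump $t_{\hat m}-t_{\hat m-1}$ with a second family of orthogonal polynomials and Corollary~2.6 of \cite{hanke1995} (their Lemma~S.6). Here $t_{\hat m}$ is bounded directly, by the inequality already used for Theorem~\ref{thm:rate}.
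\end{itemize}

A version of the first inequality in Lemma~\ref{lem:residual}(ii), with $(1-\kappa)^2$ in place of $1-\kappa$, can be assembled from Section~4 of \cite{hucker2024}. That section develops the interlacing of roots and the convexity and log-concavity of the interpolated polynomials. The authors use these, together with an error decomposition based on truncated polynomials, to treat white noise with a known operator, a problem that we do not address. For the theorems of BCT, two choices of $q$ in equation~(\ref{eq:test}) are enough.

\end{document}
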